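\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}

\title{Short proofs for two boundary layer models of the Hou-Luo scenario}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the Hou-Luo scenario, vorticity grows in a thin layer near a hyperbolic point on the boundary. He and Kiselev introduced two models of this layer. The first is a nonlocal ODE with a parameter $K$, for which they proved global regularity and power law asymptotics when $1\le K\le 1.3$. The second is a transport system with linear shear, for which they proved finite time blow up. We give short, self-contained proofs of both theorems. For the first model, one integration by parts replaces all the bootstrap arguments and yields the asymptotics for every $0<K<2$. The solution turns out to be global exactly when $K\le2$. The second model splits into a linear transport problem and a planar ODE. An estimate on a single sector then gives blow up, together with its rate.
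\end{abstract}

\maketitle

\section{Introduction}

Luo and Hou \cite{LH} found numerically that axi-symmetric solutions of the 3D Euler equation in a cylinder can develop a singularity on the wall, at a ring of hyperbolic points of the flow. Their scenario is often studied through the 2D inviscid Boussinesq system in a half-plane,
\begin{equation}\label{bous}
\pa_t\omega+u\cdot\nabla\omega=\pa_{x_1}\rho,\qquad \pa_t\rho+u\cdot\nabla\rho=0,\qquad u=\nabla^\perp(-\Delta_D)^{-1}\omega,
\end{equation}
with $\omega$ odd and $\rho$ even in $x_1$. Kiselev and \v Sver\'ak \cite{KS} showed, for the 2D Euler equation, that the flow near such a point is governed by the integral of $\omega$ against $y_1y_2/|y|^4$. Blow up was then proved for one-dimensional models \cite{CKY,CHKLSY}, and for two-dimensional ones in which $\pa_{x_1}\rho$ is replaced by $\rho/x_1$ \cite{HORY,KT,KY}. Chen and Hou \cite{CH} have since given a computer assisted proof of blow up for \eqref{bous} from smooth data. For recent analytic work on the one-dimensional Hou-Luo model and further references, see \cite{HL}.

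This paper concerns two models that He and Kiselev \cite{HK} designed to isolate the role of shear at the boundary. The first one is
\begin{equation}\label{ode}
\pa_tG(x,t)=\int_0^1\frac{(y-K^{-1}x)e^{-G(y,t)}}{(y^2+e^{-2G(y,t)})^2}\,dy,\qquad G(x,0)=0.
\end{equation}
At height $x$, the front of a vortex filament lies at distance $e^{-G(x,t)}$ from the symmetry axis. The right hand side is affine in $x$, so $G(x,t)=A(t)-B(t)x$. Growth of $A$ brings the tip of the filament to the origin, and growth of $B$ makes the filament thinner. The main theorem of \cite{HK} is the case $1\le K\le1.3$ of the following result.

\begin{thm}\label{thm1}
Let $0<K<2$. Then \eqref{ode} has a unique solution, it is global in time, and
\[
e^{A(t)}\approx B(t)^{K/3},\qquad B(t)\approx t^{1/(2-K)}\qquad\text{for all }t\ge1.
\]
\end{thm}

\begin{rmk}
1. We write $f\lesssim g$ for $f\le Cg$, and $f\approx g$ for $f\lesssim g\lesssim f$. The constants in Theorem~\ref{thm1} are uniform for $K$ in compact subsets of $(0,2)$. In particular they are universal for $1\le K\le 1.3$.

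2. The range is sharp. The solution is global with exponential growth of $B$ for $K=2$, and it blows up for $K>2$; see Remark~\ref{sharp}.
\end{rmk}

The proof in \cite{HK}, which is the only earlier one we know, compares $A'$ with $(\log B)'$, and so does ours. There the comparison depends on pointwise bounds for the profile $e^{-G}$. These are propagated through two regions of the phase plane by separate bootstrap arguments, and the restriction $K\le1.3$ comes from the constants needed to close them. Our observation is that the sharp comparison
\begin{equation}\label{keyintro}
3BA'\le KB'
\end{equation}
holds at \emph{every} point of the quadrant $A,B\ge0$. No information on the profile is needed, so there is nothing to propagate.

The second model is posed on $\Omega=(0,\infty)\times[0,\infty)$:
\begin{equation}\label{pde}
\begin{gathered}
\pa_t\omega+u_1\pa_{x_1}\omega=\frac{\rho}{x_1},\qquad \pa_t\rho+u_1\pa_{x_1}\rho=0,\\
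u_1=-x_1J(t)+x_2\,\omega(x_1,0,t),\qquad J(t)=\iint_\Omega\frac{y_1y_2}{|y|^4}\,\omega(y,t)\,dy.
\end{gathered}
\end{equation}
By a smooth solution on $[0,T)$ we mean a pair $\omega,\rho\in C^\infty(\Omega\times[0,T))$ whose supports stay in a compact subset of $\Omega$ on each $[0,T']$, $T'<T$. Such supports may meet the boundary $x_2=0$. The second theorem of \cite{HK} states that some smooth data lead to blow up in \eqref{pde}. We prove it in the following form.

\begin{thm}\label{thm2}
Let $L\ge2e^{16}$. Suppose that $\omega_0=0$, that $0\le\rho_0\in C_c^\infty(\Omega)$, and that $\rho_0(x)=x_1$ on $[1,L]\times[0,L]$. Then for some $T\le\pi/2$ the system \eqref{pde} has a unique smooth solution on $[0,T)$ with these data, and
\[
\|\omega(\cdot,t)\|_{L^\infty}\approx (T-t)^{-1}\qquad\text{as }t\to T,
\]
with constants depending on $\rho_0$.
\end{thm}

\begin{rmk}
The map $(\omega,\rho)\mapsto(\delta^{-1/2}\omega,\rho)(x/\delta,\,t/\sqrt\delta)$ takes solutions to solutions. So the theorem also gives blow up for $\omega_0=0$ and $0\le\rho_0\in C_c^\infty(\Omega)$ equal to $x_1/\delta$ on $[\delta,L\delta]\times[0,L\delta]$. This includes the data used in \cite{HK}.
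\end{rmk}

For this model we keep the variables $D$, $Q$ and $Dx_1$ of \cite{HK}, as well as their strategy of reaching an inequality $Q'\gtrsim Q^2$ by a barrier argument. They compute the vorticity explicitly and integrate it over a curved region. We only need the bound $\omega\ge Q/2$ on a sector. The logarithmic gain from a sector goes back to \cite{KS} and is also central in \cite{HORY}. We also construct the solution directly, so no local well-posedness theorem is required.

Theorem~\ref{thm1} is proved in Section~\ref{s2} and Theorem~\ref{thm2} in Section~\ref{s3}. Apart from calculus, the proofs use only the basic theory of ordinary differential equations.

\section{The ODE Model}\label{s2}

\subsection{The setting and idea of the proof}
Put
\[
s=s(y,t)=ye^{G(y,t)},\qquad w(s)=(1+s^2)^{-2}.
\]
With $G=A-By$, equation \eqref{ode} becomes
\begin{equation}\label{AB}
A'=\int_0^1ye^{3G}w(s)\,dy,\qquad KB'=\int_0^1e^{3G}w(s)\,dy,\qquad A(0)=B(0)=0.
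\end{equation}
The right hand sides are smooth and positive functions of $(A,B)\in\R^2$. Hence there is a unique maximal solution, defined on some interval $[0,T)$. Since $y\le1$, we have $0<A'\le KB'$, and so
\begin{equation}\label{triv}
0\le A\le KB.
\end{equation}
Moreover $B\to\infty$ as $t\to T$. Otherwise the orbit would stay in a compact set by \eqref{triv}. Then $T$ would be infinite and $B'$ would be bounded below by a positive constant, contradicting the boundedness of $B$. We may therefore regard $A$ as a function of $B\in[0,\infty)$.

If we replaced $w$ by $1$ and integrated over $[0,\infty)$ in \eqref{AB}, we would get $dA/dB=K/(3B)$. We show first that the true slope never exceeds this value. This forces $s$ to be small for large $B$, so that the two slopes differ by an integrable error.

\subsection{The key inequality}

\begin{lem}\label{key}
For every $K>0$ we have $3BA'\le KB'$ on $[0,T)$.
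\end{lem}

\begin{proof}
Let $\Psi(s)=\int_0^sw(r)\,dr$. Since $w$ decreases on $[0,\infty)$, we have $\Psi(s)\ge sw(s)=ye^Gw(s)$. Using $\pa_yG=-B\le0$ and $\pa_ys=(1-By)e^G$, we find
\[
\pa_y\big(e^{2G}\Psi(s)\big)=(1-By)e^{3G}w(s)-2Be^{2G}\Psi(s)\le(1-3By)e^{3G}w(s).
\]
Integrate over $0\le y\le1$. The left side gives a nonnegative number, because $e^{2G}\Psi(s)$ is nonnegative and vanishes at $y=0$. The right side gives $KB'-3BA'$.
\end{proof}

\subsection{Global regularity and asymptotics}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Until the last paragraph we assume only that $0<K<3$. All constants in this part are locally uniform in $K\in(0,3)$.

Lemma~\ref{key} says that $dA/dB\le K/(3B)$. Since $A\le K$ for $B\le1$ by \eqref{triv}, we obtain
\begin{equation}\label{up}
e^A\le e^K\max\{1,B\}^{K/3}.
\end{equation}

For the reverse bound, let $B\ge1$. From $1-2s^2\le w(s)\le1$ we get $KB'\le e^{3A}/(3B)$ and
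\[
A'\ge\int_0^1ye^{3G}dy-2\int_0^\infty y^3e^{5G}dy
=\frac{e^{3A}}{9B^2}\Big(1-(1+3B)e^{-3B}-\frac{108}{625}\,\frac{e^{2A}}{B^2}\Big).
\]
As $A'>0$, these two estimates and \eqref{up} give
\[
\frac{dA}{dB}\ge 3KBe^{-3A}A'\ge\frac{K}{3B}-\frac K3\Big(4e^{-3B}+e^{2K}B^{2K/3-3}\Big).
\]
The subtracted term is integrable over $[1,\infty)$ because $K<3$. Hence $A\ge\frac K3\log B-C$ for $B\ge1$. Together with \eqref{up} and $A\ge0$, this proves
\begin{equation}\label{orbit}
e^A\approx(1+B)^{K/3}\qquad\text{on }[0,T).
\end{equation}

It remains to recover the time variable. By \eqref{up},
\[
s=e^Aye^{-By}\le e^A\min\{1,B^{-1}\}\le e^K\qquad\text{for }0\le y\le1.
\]
So $w(s)\approx1$, and \eqref{AB} and \eqref{orbit} give
\[
B'\approx e^{3A}\int_0^1e^{-3By}dy\approx\frac{e^{3A}}{1+B}\approx(1+B)^{K-1}.
\]
Separating variables,
\begin{equation}\label{time}
t\approx\int_0^{B(t)}(1+b)^{1-K}\,db\qquad\text{on }[0,T).
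\end{equation}

Now let $K<2$. Then \eqref{time} reads $t\approx(1+B)^{2-K}-1$. Since $B\to\infty$ as $t\to T$, we have $T=\infty$. For $t\ge1$ the same relation gives $B\gtrsim1$, and therefore $t\approx B^{2-K}$. Finally, \eqref{orbit} gives $e^A\approx B^{K/3}$ for $t\ge1$.
\end{proof}

\begin{rmk}\label{sharp}
For $K=2$, \eqref{time} gives $T=\infty$ and $\log(1+B)\approx t$. For $2<K<3$ it gives $T<\infty$, and $A\to\infty$ as $t\to T$ by \eqref{orbit}.

Blow up also occurs for $K\ge3$. Indeed, \eqref{AB} has the form $dA/dB=Km(A,B)$, where $m$ is smooth, positive and independent of $K$. Comparing with the solution of this scalar equation for $K=5/2$, we get $e^A\gtrsim B^{5/6}$ for $B\ge1$. On the interval $0\le y\le\min\{B^{-1},e^{-A}\}$ we have $s\le1$ and $G\ge A-1$. Keeping only this interval in \eqref{AB} yields $B'\gtrsim\min\{e^{3A}/B,\,e^{2A}\}\gtrsim B^{3/2}$ for $B\ge1$. Hence $T<\infty$.
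\end{rmk}

\section{The Higher Order Boundary Layer Model}\label{s3}

\subsection{The setting}
Let $\rho_0$ be as in Theorem~\ref{thm2}. Choose $0<a<b$ with $\operatorname{supp}\rho_0\subset[a,b]\times[0,b]$, and put $\varphi(X)=\rho_0(X,0)/X$. Consider the \emph{linear} problem
\begin{equation}\label{lin}
\pa_qW+qx_2\varphi(X)\pa_XW=\frac RX,\qquad \pa_qR+qx_2\varphi(X)\pa_XR=0,\qquad (W,R)|_{q=0}=(0,\rho_0)
\end{equation}
for $(X,x_2)\in\Omega$. Its characteristics solve $d\xi/dq=qx_2\varphi(\xi)$ with $x_2$ fixed. Since $\varphi$ is smooth and vanishes outside $(a,b)$, they exist for all $q\in\R$, and they preserve $[a,b]$ and its complement. So \eqref{lin} has a unique smooth solution for all $q$. It is supported in $[a,b]\times[0,b]$ and is given along characteristics by
\begin{equation}\label{char}
R=\rho_0(\xi(0),x_2),\qquad W=\rho_0(\xi(0),x_2)\int_0^q\frac{d\sigma}{\xi(\sigma)}.
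\end{equation}
In particular, with $M=\|\rho_0\|_{L^\infty}/a$,
\begin{equation}\label{Wb}
W(X,0,q)=q\varphi(X),\qquad 0\le W\le Mq\quad\text{for }q\ge0.
\end{equation}

For $D>0$ and $Q\in\R$ define the smooth function
\[
\mathcal J(D,Q)=\iint_\Omega\frac{y_1y_2}{|y|^4}\,W(Dy_1,y_2,Q)\,dy,
\]
and let $(Q,D)$ be the maximal solution, defined on $[0,T)$, of the planar system
\begin{equation}\label{QD}
Q'=D,\qquad D'=\mathcal J(D,Q)D,\qquad Q(0)=0,\quad D(0)=1.
\end{equation}
Then
\begin{equation}\label{ans}
(\omega,\rho)(x,t)=(W,R)\big(D(t)x_1,\,x_2,\,Q(t)\big)
\end{equation}
is a smooth solution of \eqref{pde} on $[0,T)$. Indeed, $J=\mathcal J(D,Q)=D'/D$. With $X=Dx_1$, we have $\omega(x_1,0,t)=Q\varphi(X)$ by \eqref{Wb}. The chain rule therefore turns $\pa_t+u_1\pa_{x_1}$ into $D\big(\pa_q+Qx_2\varphi(X)\pa_X\big)$, while $\rho/x_1=DR/X$.

Conversely, take any smooth solution with the same data. Set $D=\exp\int_0^tJ$ and $Q=\int_0^tD$, and define $W,R$ by \eqref{ans}. The same computation gives \eqref{lin} with $W(X,0,q)$ in place of $q\varphi(X)$. On $x_2=0$ these equations read $\pa_qR=0$ and $\pa_qW=R/X$, so in fact $W(X,0,q)=q\varphi(X)$. Thus \eqref{lin} and \eqref{QD} hold, which proves uniqueness.

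\subsection{Preliminary estimates}

\begin{lem}\label{sector}
Let $D\ge1$ and $Q\ge0$. Then $0\le\mathcal J(D,Q)\le2C_0Q$, where $C_0=\frac M4\log\frac ba$. If also $D\ge Q^2$, then $\mathcal J(D,Q)\ge2Q$.
\end{lem}

\begin{proof}
We use the identities
\[
\int_0^\infty\frac{y_1y_2}{|y|^4}\,dy_2=\frac1{2y_1},\qquad \int_0^{y_1}\frac{y_1y_2}{|y|^4}\,dy_2=\frac1{4y_1}.
\]
The first claim follows from the first identity and \eqref{Wb}, since only $a/D\le y_1\le b/D$ contributes to $\mathcal J$.

Now let $D\ge Q^2$, and let $y$ lie in the truncated sector
\[
2/D\le y_1\le L/D,\qquad 0\le y_2\le y_1.
\]
Put $X=Dy_1$. Then $2\le X\le L$, $y_2\le L$ and $Q^2y_2\le X$. The curve
\[
\xi(\sigma)=X-\tfrac12y_2(Q^2-\sigma^2),\qquad 0\le\sigma\le Q,
\]
stays in $[X/2,X]\subset[1,L]$, where $\varphi=1$. So it is the characteristic at height $y_2$ with $\xi(Q)=X$. Since $\rho_0(\xi(0),y_2)=\xi(0)\ge X/2$ and $\xi(\sigma)\le X$, formula \eqref{char} gives $W(X,y_2,Q)\ge Q/2$. As $W\ge0$ everywhere, the second identity yields
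\[
\mathcal J(D,Q)\ge\frac Q2\int_{2/D}^{L/D}\frac{dy_1}{4y_1}=\frac Q8\log\frac L2\ge2Q.\qedhere
\]
\end{proof}

\subsection{Finite time blow up}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By \eqref{QD} and \eqref{Wb}, $Q$ and $D$ are nondecreasing, so $Q\ge0$ and $D\ge1$. We have
\[
(D-Q^2)'=(\mathcal J-2Q)D.
\]
By Lemma~\ref{sector}, $D-Q^2$ is nondecreasing for as long as it is positive. It starts at $1$, so it never drops below $1$. The upper bound in the lemma gives $D'\le2C_0QQ'$. Altogether,
\begin{equation}\label{ric}
1+Q^2\le Q'=D\le1+C_0Q^2\qquad\text{on }[0,T).
\end{equation}
The left inequality gives $\arctan Q(t)\ge t$, so $T\le\pi/2$. If $Q$ were bounded, then by \eqref{ric} the orbit would stay in a compact subset of $\{D>0\}$ and could be continued past $T$. Hence $Q\to\infty$ as $t\to T$.

By \eqref{ric}, $(\arctan Q)'\approx1$. Integrating from $t$ to $T$ gives $\frac\pi2-\arctan Q(t)\approx T-t$, so $Q\approx(T-t)^{-1}$ near $T$. Finally, \eqref{Wb} and \eqref{ans} show that
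\[
Q(t)=\omega\big(1/D(t),0,t\big)\le\|\omega(\cdot,t)\|_{L^\infty}\le MQ(t).\qedhere
\]
\end{proof}

\end{document}
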